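\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thmi]{Definition}
\newtheorem{remi}[thmi]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\Hh}{\mathcal H}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Isom}{\mathrm{Isom}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\title[Representations of finite index]{Irreducible Representations of Simple Lie Groups into $\mathrm U(p,\infty)$ and $\mathrm O(p,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

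\begin{document}

\begin{abstract}
We classify the infinite dimensional irreducible representations of connected simple Lie groups which preserve a Hermitian form of finite index $p\geq1$. They exist only for groups locally isomorphic to $\SO(n,1)$ or $\SU(n,1)$, and each of them comes from an explicit kernel on the boundary sphere.

We deduce that $\Isom(\HH^n)$ has an irreducible representation into $\mathrm O(p,\infty)$ exactly when $p=\binom{n-1+d}{d}$ for some $d\geq0$, and that these representations all come from the spherical principal series. This solves a problem of Monod and Py.

For the universal covering of $\SU(1,1)$ the representations of index $p$ form a square with its corners removed, and their Toledo numbers fill the open Milnor--Wood interval.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a connected noncompact simple Lie group and let $V$ be an infinite dimensional \emph{Pontryagin space of index $p\geq1$}, that is, the orthogonal sum of a Hilbert space and a negative definite space of finite dimension $p$. The isometry group of $V$ is denoted by $\mathrm U(p,\infty)$, or by $\mathrm O(p,\infty)$ if the scalars are real. It acts on an infinite dimensional symmetric space of nonpositive curvature and rank $p$ \cite{Du13}, and one would like to know how $G$ can act on such a space. The basic case is that of an \emph{irreducible} representation, meaning one without proper nonzero closed invariant subspaces. All representations in this paper are strongly continuous and preserve the form.

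If $G=\Isom(\HH^n)$ is the isometry group of real hyperbolic space, examples are provided by the spherical principal series \cite{Sa,JW,DP}. Monod and Py \cite{MP} proved that there are no others into $\mathrm O(1,\infty)$, and raised the problem of classifying the irreducible representations into $\mathrm O(p,\infty)$ for $p\geq2$. Py and S\'anchez \cite{PS} then showed that $\SO(n,1)^\circ$ has none into $\mathrm O(2,\infty)$ when $n\geq3$.

When $G=\mathrm{PU}(n,1)$ and $p=1$, examples were constructed by Monod \cite{Mo}, and their classification was studied by Ruiz Stolowicz \cite{RS}.

In this paper we treat all indices and all simple Lie groups. The main results are the classification over $\CC$ (Theorem~\ref{thm:main}) and the solution of the problem of Monod and Py (Theorem~\ref{thm:real}). Scalars are complex unless stated otherwise.

\subsection{Kernels on spheres}\label{subsec:kernels}
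Let $\FF=\RR$ and $n\geq3$, or $\FF=\CC$ and $n\geq1$. Let $G$ be the universal covering of $\SO(n,1)^\circ$, respectively of $\SU(n,1)$. The formula $g(z,1)=j(g,z)\,(gz,1)$ defines an action of $G$ on the unit sphere $S\subset\FF^n$ and a cocycle $j$. We write $(z|w)$ for the standard scalar product of $\FF^n$. For real numbers $\mu,\nu$ with $\mu+\nu>0$, set
\[
\Phi_{\mu,\nu}(z,w)=\big(1-(z|w)\big)^\mu\big(1-(w|z)\big)^\nu,\qquad
J_{\mu,\nu}(g,z)=j(g,z)^\mu\,\overline{j(g,z)}^{\,\nu}.
\]
We use the principal logarithm in $\Phi_{\mu,\nu}$, which is continuous and vanishes on the diagonal. In $J_{\mu,\nu}$ we use the continuous logarithm with $\log j(e,z)=0$. Then $J_{\mu,\nu}$ is a cocycle, and
\begin{equation}\label{eq:inv}
J_{\mu,\nu}(g,z)\,\overline{J_{\mu,\nu}(g,w)}\,\Phi_{\mu,\nu}(gz,gw)=\Phi_{\mu,\nu}(z,w).
\end{equation}

\begin{defi}\label{def:adm}
The pair $(\mu,\nu)$ is \emph{admissible of index $p$} in the following cases, where $d\geq0$ is an integer and $d<t<d+1$.
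\begin{enumerate}
\item $\FF=\RR$, $(\mu,\nu)=(t,0)$, and $p=\binom{n-1+d}{d}$.
\item $\FF=\CC$, $n\geq2$, $(\mu,\nu)=(t,0)$ or $(0,t)$, and
\[p=\sum_{0\leq k\leq d,\ k\equiv d\ (2)}\binom{n-1+k}{k}.\]
\item $\FF=\CC$, $n=1$, $p\geq1$ is arbitrary, and $(\mu,\nu)$ is a point of the square $[p-1,p]^2$ other than its four corners.
\end{enumerate}
\end{defi}

\begin{thmi}\label{thm:ex}
Let $(\mu,\nu)$ be admissible of index $p$. There are an infinite dimensional Pontryagin space $V$ of index $p$, a sign $\epsilon$, and a continuous map $f:S\to V$ whose image spans a dense subspace, such that
\[\la f(z),f(w)\ra=\epsilon\,\Phi_{\mu,\nu}(z,w).\]
The formula $\pi_{\mu,\nu}(g)f(z)=J_{\mu,\nu}(g,z)f(gz)$ defines an irreducible representation of $G$ on $V$. Distinct admissible pairs give nonisomorphic representations.
\end{thmi}

\noindent{\small[Theorem~\ref{thm:ex} is proved in \S~\ref{sec:kernels}.]}

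\subsection{The classification}
Our main theorem says that this list is complete.

\begin{thmi}\label{thm:main}
Let $G$ be a connected noncompact simple Lie group, and let $\pi$ be an irreducible representation of $G$ on an infinite dimensional Pontryagin space of index $p\geq1$. Then
\begin{enumerate}
\item $G$ is locally isomorphic to $\SO(n,1)$ with $n\geq3$, or to $\SU(n,1)$ with $n\geq1$;
\item the lift of $\pi$ to the universal covering is isomorphic to $\pi_{\mu,\nu}$ for a unique admissible pair $(\mu,\nu)$ of index $p$.
\end{enumerate}
\end{thmi}

\noindent{\small[Theorem~\ref{thm:main} is proved in \S~\ref{sec:class}, using the results of \S~\ref{sec:bdry}.]}

\begin{cori}\label{cor:red}
Let $\pi$ be a representation of $G$ on a Pontryagin space, with no nonzero finite dimensional invariant subspace. Then $\pi$ is the orthogonal sum of a unitary representation and of finitely many representations $\pi_{\mu,\nu}$. In particular $\pi$ is unitary unless $G$ is locally isomorphic to $\SO(n,1)$ or $\SU(n,1)$.
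\end{cori}

\noindent{\small[Corollary~\ref{cor:red} is proved in \S~\ref{subsec:red}.]}

\begin{remi}
\begin{enumerate}
\item The kernels $\Phi_{\mu,\nu}$ are those of standard intertwining operators, and their eigenvalues are classical \cite{Sa,JW}. We make no claim of novelty for the examples. The point of Theorem~\ref{thm:main} is that they are the only ones.
\item Representations of the Lorentz group $\mathrm{SL}(2,\CC)$ on Pontryagin spaces were studied by Ismagilov \cite{Is}, and for $\mathrm{SL}(2,\RR)$ see \cite{Sa}. In these lowest dimensional cases our results overlap with that literature.
\item Duchesne \cite{Du15} used harmonic maps to prove superrigidity theorems for actions of cocompact lattices on symmetric spaces of finite rank. Theorem~\ref{thm:main}(1) is an analogue for the ambient groups, and its proof does not use them.
\end{enumerate}
\end{remi}

The proof starts from a finite dimensional isotropic subspace $W$ preserved by a minimal parabolic subgroup, that is, from an equivariant boundary map. The Bruhat decomposition determines all scalar products between translates of $W$, an idea used in index one in \cite{BIM,MP}. In higher index the difficulty is that $W$ need not be a line. We overcome it by restricting to subgroups locally isomorphic to $\mathrm{SL}(2,\RR)$ or $\SU(2,1)$, and by a criterion (Proposition~\ref{prop:fin}) which detects finite dimensionality on the root subgroups.

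\subsection{Representations into $\mathrm O(p,\infty)$}
Let $n\geq2$ and $d<t<d+1$. The kernel $(-1)^{d+1}(1-(x|y))^t$ on the unit sphere of $\RR^n$ is real. With the cocycle $j^t$ it defines a representation $\rho_t$ of $\Isom(\HH^n)$ into $\mathrm O(p,\infty)$, where $p=\binom{n-1+d}{d}$. On the identity component, its complexification is $\pi_{t,0}$ if $n\geq3$ and $\pi_{t,t}$ if $n=2$.

\begin{thmi}\label{thm:real}
Let $n\geq2$. Up to isomorphism, the irreducible representations into the groups $\mathrm O(p,\infty)$, $p\geq1$, are
\begin{enumerate}
\item the $\rho_t$, for the group $\SO(n,1)^\circ$;
\item the $\rho_t$ and the $\rho_t\otimes\det$, for the group $\Isom(\HH^n)$.
\end{enumerate}
Here $t>0$ is not an integer. In particular the indices that occur are exactly the numbers $\binom{n-1+d}{d}$, $d\geq0$, and none of them satisfies $1<p<n$.
\end{thmi}

\noindent{\small[Theorem~\ref{thm:real} is proved in \S~\ref{subsec:real}.]}

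\subsection{Toledo numbers}
Assume now that $\FF=\CC$. The stabilizer $K$ of the origin of the ball preserves a negative definite subspace $V_-$ of dimension $p$. The spaces $\pi_{\mu,\nu}(g)V_-$ form a Hermitian vector bundle over the ball $G/K$, with the connection given by orthogonal projection. Its first Chern form is invariant, and hence is a multiple $\tau(\pi_{\mu,\nu})$ of the form obtained in the same way from the standard representation $\CC^{n,1}$. We call $\tau$ the \emph{Toledo number}. In this normalization the Milnor--Wood bound is $p$; see \cite{DLP} for maximal representations in infinite dimension.

\begin{cori}\label{cor:tol}
If $n=1$, then $\tau(\pi_{\mu,\nu})=p(\mu-\nu)$. Thus the Toledo numbers of the irreducible representations of index $p$ fill the open interval $(-p,p)$. If $n\geq2$, then
\[
\tau(\pi_{t,0})=-\tau(\pi_{0,t})=\sum_{0\leq k\leq d,\ k\equiv d\ (2)}\binom{n-1+k}{k}\Big(t-\frac{n+1}{n}\,k\Big).
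\]
\end{cori}

\noindent{\small[Corollary~\ref{cor:tol} is proved in \S~\ref{subsec:tol}.]}

\section{Preliminaries}\label{sec:prelim}

\subsection{Pontryagin spaces}
The form $\la\cdot,\cdot\ra$ is linear in the first variable, and index $0$ is allowed in this subsection. A Hermitian kernel has \emph{$p$ negative squares} if $p$ is the largest number of negative eigenvalues of its finite Gram matrices. Its \emph{rank} is the supremum of their ranks. We use the following facts about a Pontryagin space $V$ of index $p$. For (2.a)--(2.c), which also hold over $\RR$, see \cite[Chapter~IX]{Bo}.

\begin{enumerate}
\item[(2.a)] An isotropic subspace has dimension at most $p$. Hence a subspace on which the form has finite rank is finite dimensional.
\item[(2.b)] Every dense subspace contains vectors $e_1,\dots,e_p$ with $\la e_i,e_k\ra=-\delta_{ik}$. For any such vectors,
\[\|x\|^2=\la x,x\ra+2\sum_i|\la x,e_i\ra|^2\]
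is a Hilbert norm defining the topology. Consequently, two families of vectors that have dense spans and the same Gram kernel correspond under a unique isomorphism of Pontryagin spaces.
\item[(2.c)] If $U$ is a closed subspace with $U\cap U^\perp=0$, then $V=U\oplus U^\perp$, and both summands are Pontryagin spaces.
\item[(2.d)] Every isometry of $V$ onto itself preserves a $p$-dimensional subspace on which the form is nonpositive \cite[Chapter~IX]{Bo}. The same is true of every representation of a connected solvable Lie group (Naimark \cite{Na}).
\end{enumerate}

\subsection{Simple Lie groups}\label{subsec:lie}
From now on $G$ is noncompact, simple and simply connected, except where we say otherwise. Let $\theta$ be a Cartan involution of its Lie algebra $\g$, and $G=KAN$ a corresponding Iwasawa decomposition. The center $Z$ lies in $K$, and $K/Z$ is compact. Let $M$ be the centralizer of $A$ in $K$, let $P=MAN$, and let $\bar N=\theta N$. The set $\bar NP$ is open in $G$. We fix $\omega_0\in K$ representing the longest element of the Weyl group. The algebra $\g$ is generated by $\mathfrak n=\operatorname{Lie}(N)$ and the root spaces $\g_{-\alpha}$, where $\alpha$ runs over the simple restricted roots.

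Let $H_\alpha$ be the coroot of a simple root $\alpha$. We call $X\in\g_{-\alpha}$ a \emph{unit} if $(Y,H_\alpha,X)$, with $Y=-\theta X$, is an $\mathfrak{sl}_2$-triple. Every nonzero element of $\g_{-\alpha}$ has a positive multiple which is a unit. For a unit $X$ and $x>0$, set
\[\omega_X=\exp(-Y)\exp(X)\exp(-Y),\qquad a(x)=\exp\big((\log x)H_\alpha\big).\]
Then $\omega_X\in K$ represents the reflection in $\alpha$, and $\omega_{-X}=\omega_X^{-1}$. Conjugating the definition of $\omega_X$ by $a(x^{-1/2})$ gives
\begin{equation}\label{eq:bruhat}
\exp(xX)=\exp(Y/x)\,\omega_X\,a(x)\,\exp(Y/x).
\end{equation}

For the groups of \S~\ref{subsec:kernels}, $P$ is the stabilizer of a point $z_0\in S$. The function $J_{\mu,\nu}(\cdot,z_0)$ is a character of $P$, trivial on $N$, which we denote by $\psi_{\mu,\nu}$. On $A$ it equals $j(\cdot,z_0)^{\mu+\nu}$, and $\log j(\cdot,z_0)$ is there a positive multiple of the simple root. On $M$ it is described as follows.
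\begin{enumerate}
\item[(2.e)] If $\FF=\RR$, then $M$ is connected and $\psi_{\mu,\nu}$ is trivial on it. If $\FF=\CC$, then $\psi_{\mu,\nu}=e^{i(\mu-\nu)\vartheta}$ on $M$, where $\vartheta=\operatorname{Im}\log j(\cdot,z_0)$. For $n\geq2$ the group $M$ is connected, with Lie algebra $\mathfrak{su}(n-1)\oplus\RR$. For $n=1$ we have $M=Z$, and $\vartheta$ is an isomorphism onto $\pi\ZZ$.
\end{enumerate}
Thus for $\FF=\CC$ every unitary character of $M$ has the form $e^{ic\vartheta}$. The number $c$ is unique if $n\geq2$, and unique modulo $2$ if $n=1$.

\section{Invariant kernels: existence and uniqueness}\label{sec:kernels}

In this section $G$ is one of the groups of \S~\ref{subsec:kernels}. We drop the indices $\mu,\nu$ when no confusion can arise, and write $\NN=\{0,1,2,\dots\}$.

\subsection{Eigenvalues}
The group $K$ acts on $S$ through $\SO(n)$ or $\mathrm U(n)$, and $L^2(S)$ is multiplicity free. Its components are the spaces $\Hh^k$ of harmonic polynomials of degree $k$ if $\FF=\RR$, and the spaces $\Hh^{k,l}$ of bidegree $(k,l)$ if $\FF=\CC$. For $n=1$ only those with $kl=0$ occur. The integral operator with kernel $\Phi$ is scalar on each component.

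Since $\Phi$ is continuous, its rank and its number of negative squares are the numbers of nonzero and of negative eigenvalues of this operator, counted with multiplicity. To see this, approximate continuous densities by finitely supported measures and conversely. We write $(x)_k=x(x+1)\cdots(x+k-1)$.

\begin{lemma}\label{lem:eig}
If $\FF=\RR$ and $t=\mu+\nu$, the eigenvalue on $\Hh^k$ is a positive multiple of $(-t)_k$. If $\FF=\CC$, the eigenvalue on $\Hh^{k,l}$ is
\begin{equation}\label{eq:eig}
\Gamma(n)\,\Gamma(n+\mu+\nu)\,\frac{(-\mu)_k}{\Gamma(n+\nu+k)}\cdot\frac{(-\nu)_l}{\Gamma(n+\mu+l)}.
\end{equation}
\end{lemma}

\begin{proof}
In the real case, use the formulas of Funk--Hecke and Rodrigues and integrate by parts $k$ times. The eigenvalue is a positive multiple of
\[(-t)_k\int_{-1}^1(1-x)^{t-k}(1-x^2)^{k+(n-3)/2}\,dx.\]

In the complex case, consider the kernel $(z|w)^i(w|z)^{i'}$. It kills $\Hh^{k,l}$ unless $i=k+m$ and $i'=l+m$ with $m\geq0$. In that case, integrate it against $h\in\Hh^{k,l}$ for the standard Gaussian measure of $\CC^n$. As $h$ is harmonic, Wick's formula gives $(i!\,i'!/m!)\,h(z)$. Passing to polar coordinates, the eigenvalue on the sphere is $\Gamma(n)\,i!\,i'!/\big(m!\,\Gamma(n+k+l+m)\big)$.

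For $r<1$ the binomial series now shows that $\Phi(rz,w)$ has the eigenvalue
\[
r^{k+l}\,\frac{\Gamma(n)(-\mu)_k(-\nu)_l}{\Gamma(n+k+l)}\ {}_2F_1(k-\mu,l-\nu;n+k+l;r^2).
\]
As $r\to1$ these kernels converge uniformly to $\Phi$, and Gauss's summation formula gives \eqref{eq:eig}.
\end{proof}

\begin{prop}\label{prop:sign}
The following are equivalent:
\begin{enumerate}
\item $\Phi_{\mu,\nu}$ has infinite rank, and one of $\pm\Phi_{\mu,\nu}$ has finitely many negative squares;
\item $\psi_{\mu,\nu}=\psi_{\mu',\nu'}$ for an admissible pair $(\mu',\nu')$.
\end{enumerate}
The pair $(\mu',\nu')$ is then unique. If $(\mu,\nu)$ is admissible of index $p$, then $\epsilon\Phi_{\mu,\nu}$ has exactly $p$ negative squares, where $\epsilon=(-1)^{d+1}$ in cases (1) and (2) of Definition~\ref{def:adm}, and $\epsilon=(-1)^p$ in case (3).
\end{prop}

\begin{proof}
\emph{The case $\FF=\RR$.} If $t\in\NN$ the rank is finite. If $d<t<d+1$, then $(-1)^{d+1}(-t)_k$ never vanishes, and it is negative exactly when $k\leq d$ and $k\equiv d\bmod 2$. The sum of the corresponding spaces $\Hh^k$ is isomorphic to the space of homogeneous polynomials of degree $d$, of dimension $\binom{n-1+d}{d}$.

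\emph{The case $\FF=\CC$, $n\geq2$.} Up to a positive constant, \eqref{eq:eig} is the product $A_kB_l$ of its last two factors. Assume (1). The rank is finite if $\mu,\nu\in\NN$, so by symmetry we may assume $\mu\notin\NN$. Then $A_k$ is nonzero and of constant sign for large $k$. Hence all the nonzero $B_l$ have the same sign.

If $\nu>0$, let $l$ be the largest integer smaller than $\nu$. Then $n+\mu+l\geq n+\mu+\nu-1>0$, so that $B_l\neq0$ and
\[\frac{B_{l+1}}{B_l}=\frac{l-\nu}{n+\mu+l}<0,\]
a contradiction. Thus $\nu\leq0$ and $\mu>0$. If $\nu<0$, then $\nu\notin\NN$, and the same argument with the roles exchanged gives $\mu\leq0$. Hence $\nu=0$ and $(\mu,\nu)$ is admissible.

Conversely, for $(t,0)$ the only nonzero eigenvalues are those on the $\Hh^{k,0}$. They have the sign of $(-t)_k$, and we count as in the real case. The pair $(0,t)$ is symmetric.

\emph{The case $\FF=\CC$, $n=1$.} By \eqref{eq:eig}, the eigenvalue on $z^m$, $m\in\ZZ$, is
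\[c_m=\frac{(-1)^m\,\Gamma(1+\mu+\nu)}{\Gamma(1+\mu-m)\,\Gamma(1+\nu+m)}.\]
By the reflection formula, $c_m$ has the sign of $-\sin\pi\mu$ as $m\to+\infty$, and that of $-\sin\pi\nu$ as $m\to-\infty$. So (1) holds if and only if $\sin\pi\mu\,\sin\pi\nu\geq0$ and $(\mu,\nu)\notin\ZZ^2$. This means that $(\mu+i,\nu-i)$ is admissible for some $i\in\ZZ$, which is (2) by (2.e).

If $(\mu,\nu)\in[p-1,p]^2$, then $c_m$ has sign $(-1)^m$ for $|m|\leq p-1$, and $(-1)^pc_m\geq0$ for $|m|\geq p$. The negative eigenvalues of $(-1)^p\Phi$ therefore occur for
\begin{equation}\label{eq:neg}
m=-(p-1),\,-(p-3),\,\dots,\,p-1.
\end{equation}

Uniqueness follows from (2.e). For $n=1$, note that $\mu+\nu$ determines the square, and that a shift by $(i,-i)$ with $i\neq0$ can keep only a corner inside it.
\end{proof}

\subsection{Uniqueness}
The next lemma uses only that $G$ is doubly transitive on $S$. It therefore holds also for $\SO(n,1)^\circ$ and $\Isom(\HH^n)$, $n\geq2$, with $P$ the stabilizer of $z_0$.

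\begin{lemma}\label{lem:uniq}
Let $\pi$ be a representation of $G$ on a Pontryagin space, and let $v$ satisfy $\pi(q)v=\psi_{\mu,\nu}(q)v$ for all $q\in P$. Then there is $c\in\RR$ such that
\[\la\pi(g)v,\pi(h)v\ra=c\,J(g,z_0)\,\overline{J(h,z_0)}\,\Phi(gz_0,hz_0)\qquad(g,h\in G).\]
\end{lemma}

\begin{proof}
Consider the two kernels on $G\times G$, without the constant $c$. By \eqref{eq:inv} both are invariant under left translation. Both are multiplied by $\psi(q)\overline{\psi(q')}$ when $(g,h)$ is replaced by $(gq,hq')$ with $q,q'\in P$. Since $|\psi|\neq1$, the vector $v$ is isotropic, so both vanish when $gz_0=hz_0$. By double transitivity they are determined by their value at $(e,\omega_0)$, which is nonzero for the second one. Hence they are proportional. As both are Hermitian, the constant is real.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}\label{subsec:constr}
Denote the components of $L^2(S)$ by $\Hh_\iota$, and the eigenvalues of $\epsilon\Phi$ by $c_\iota$. Let $V$ be the Hilbert sum of the duals $\Hh_\iota^*$ with $c_\iota\neq0$, where the scalar product of $\Hh_\iota^*$ is multiplied by the sign of $c_\iota$. By Proposition~\ref{prop:sign}, $V$ has index $p$ and infinite dimension.

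Let $f(z)$ have components $|c_\iota|^{1/2}\mathrm{ev}_z$, where $\mathrm{ev}_z$ is evaluation at $z$. Only finitely many $c_\iota$ are negative, so Mercer's theorem applies. It shows that $f:S\to V$ is well defined and continuous, with Gram kernel $\epsilon\Phi$. If $x$ is orthogonal to $f(S)$, every harmonic component of $z\mapsto\la f(z),x\ra$ vanishes, and so $x=0$. Thus $f(S)$ has dense span.

By \eqref{eq:inv} and (2.b), the formula of the theorem defines an action $\pi$ by isometries. The orbit maps of the vectors in the span of $f(S)$ are continuous. Choosing the $e_i$ of (2.b) in this span shows that $\|\pi(g)\|$ is locally bounded. Hence $\pi$ is strongly continuous.

Let $U$ be a closed invariant subspace. For $k\in K$ the number $J(k,z)$ does not depend on $z$, so $U$ is invariant under rotations. It is therefore the closed sum of some of the $\Hh_\iota^*$, and $V=U\oplus U^\perp$. The projection $v_1$ of $f(z_0)$ to $U$ satisfies the hypothesis of Lemma~\ref{lem:uniq}. Taking $g\in K$ and $h=e$ in that lemma, we find that the part of the harmonic expansion of $\Phi$ which corresponds to $U$ is a multiple of the whole expansion. Hence $U=0$ or $U=V$.

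Finally, suppose that $\pi$ contains a second nonzero vector $v'$ on which $P$ acts by a character $\psi'=\psi_{\mu',\nu'}$, and let $v=f(z_0)$. The function $\la v,\pi(g)v'\ra$ is continuous and, by irreducibility, nonzero. Since $P\omega_0P$ is dense, it is nonzero at $\omega_0$. Invariance under $l\in MA$ gives
\[\psi(l)\,\overline{\psi'(\omega_0^{-1}l\omega_0)}=1.\]
The same identity holds with $\psi$ in place of $\psi'$, so $\psi=\psi'$. By Proposition~\ref{prop:sign}, the representation determines the admissible pair. \qed

\section{Boundary subspaces}\label{sec:bdry}

We return to an arbitrary $G$ as in \S~\ref{subsec:lie}, and let $\pi$ be a representation of $G$ on a Pontryagin space $V$ of index $p\geq1$. A \emph{boundary subspace} is a nonzero subspace $W$ fixed pointwise by $N$, on which $A$ acts by a character $\chi$ that is not unitary. We will use repeatedly the following observation.
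\begin{equation}\label{eq:iso}
\parbox{0.82\textwidth}{An eigenspace of an isometry for an eigenvalue of modulus different from $1$ is isotropic, and hence finite dimensional.}
\end{equation}
In particular boundary subspaces are isotropic and finite dimensional.

\subsection{Existence}

\begin{lemma}\label{lem:bdd}
If the vectors with bounded orbit are dense in $V$, then $G$ fixes a nonzero vector.
\end{lemma}

\begin{proof}
Choose the $e_i$ of (2.b) with bounded orbits. Since
\[\|\pi(g)x\|^2=\la x,x\ra+2\sum_i|\la x,\pi(g)^{-1}e_i\ra|^2,\]
the norms $\|\pi(g)\|$ are bounded by a constant $C$. By (2.d) and Lie's theorem, $AN$ has an eigenvector $v$, and its character is unitary because $\pi$ is bounded.

We now use Mautner's argument. For $u\in N\cup\bar N$, choose $a_k\in A$ with $a_k^{-1}ua_k\to e$. Then
\[\|\pi(u)v-v\|\leq C\,\|\pi(a_k^{-1}ua_k)v-v\|\longrightarrow0.\]
So $v$ is fixed by $N$ and $\bar N$, which generate $G$.
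\end{proof}

\begin{prop}\label{prop:W}
Assume that $\pi$ is irreducible and $V$ is infinite dimensional. Then $Z$ acts by scalars of modulus $1$. Moreover there is a boundary subspace $W$ which is an irreducible $M$-module, and $W$ carries an $M$-invariant positive definite scalar product.
\end{prop}

\begin{proof}
By (2.d) a central element has an eigenvector. The corresponding eigenspace is closed and invariant, hence equal to $V$, and the eigenvalue has modulus $1$. Since $K/Z$ is compact, $\pi(K)$ is bounded.

Let $v$ be an eigenvector of $AN$. It is fixed by $N=[AN,AN]$. If its character $\chi$ were unitary, then $v$ would have bounded orbit under $G=KAN$. The span of this orbit is dense, and Lemma~\ref{lem:bdd} would contradict irreducibility.

So $\chi$ is not unitary. The $N$-fixed vectors on which $A$ acts by $\chi$ form a finite dimensional $M$-module, and we let $W$ be an irreducible submodule. The scalar product is obtained by averaging over $M/Z$.
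\end{proof}

\subsection{A finiteness criterion}
Let $\alpha$ be a simple root and $X\in\g_{-\alpha}$. We say that a boundary subspace $W$ is \emph{finite along $X$} if the span of $\pi(\exp\RR X)W$ is finite dimensional. This span is $A$-invariant, and $A$ rescales $X$. So if it is finite dimensional, $X$ acts nilpotently on it, and $x\mapsto\pi(\exp xX)u$ is a polynomial for every $u\in W$.

\begin{prop}\label{prop:fin}
Let $W$ be an $M$-invariant boundary subspace which is finite along every $X\in\g_{-\alpha}$, for every simple root $\alpha$. Then $\pi(G)W$ spans a finite dimensional space.
\end{prop}

The vectors of $W$ are not known to be smooth. We therefore differentiate matrix coefficients instead, and apply to them an argument going back to Fernando and Kac \cite{Fe}.

\begin{proof}
Let $u\in W$ and $u'\in\pi(\omega_0)W$, and set $\varphi(g)=\la\pi(g)u,u'\ra$. As $u'$ is fixed by $\bar N$, we have
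\[\varphi(\bar n\,m\,a\,n)=\chi(a)\la\pi(m)u,u'\ra.\]
Thus $\varphi$ is real analytic near $e$. Let $\g$ act on germs of analytic functions at $e$ by left invariant vector fields, and let $D=U(\g)\varphi$.

Let $\mathcal X$ be the union of $\mathfrak n$ and the spaces $\g_{-\alpha}$, $\alpha$ simple. For $X\in\mathcal X$, the functions $x\mapsto\varphi(g\exp xX)$ are polynomials of degree bounded independently of $g$. Hence a power of $X$ kills $\varphi$. Since $\ad X$ is nilpotent, $X$ is locally nilpotent on $D$.

Let $\mathcal S\supset\mathcal X$ be the set of $\ad$-nilpotent elements of $\g$ which are locally nilpotent on $D$. For $X,X'\in\mathcal S$ and $x\in\RR$, the element $e^{x\ad X}X'$ acts on $D$ as $e^{xX}X'e^{-xX}$, and so lies in $\mathcal S$. The span of $\mathcal S$ is therefore a subalgebra. As $\mathcal X$ generates $\g$, the set $\mathcal S$ contains a basis of $\g$. The Poincar\'e--Birkhoff--Witt theorem for this basis shows that $D$ is finite dimensional.

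The module $D$ integrates to a representation of $G$. The matrix coefficient $\varphi_1(g)=(g\cdot\varphi)(e)$ is analytic on $G$ and has the same Taylor series at $e$ as $\varphi$. So the interior $O$ of $\{\varphi=\varphi_1\}$ is nonempty. For $g\in O$ and $X\in\mathcal X$, both functions are analytic along $x\mapsto g\exp xX$ and agree for small $x$, hence for all $x$. Thus $O\exp(\RR X)\subset O$. These one-parameter subgroups generate $G$, so $\varphi=\varphi_1$. In particular the right translates of $\varphi$ span a finite dimensional space.

Let $U$ be the span of $\pi(G)W$, and let $u'_i$ be a basis of $\pi(\omega_0)W$. The linear map which sends $x\in U$ to the functions $g\mapsto\la\pi(g)x,u'_i\ra$ has finite rank, by what we have just shown. Its kernel is $U\cap U^\perp$, which is finite dimensional by (2.a).
\end{proof}

\subsection{Restriction to $\mathrm{SL}(2,\RR)$}
Let $W$ be a boundary subspace and $X\in\g_{-\alpha}$ a unit. Define $s\in\CC$ by $\chi(a(x))=x^s$, and define a sesquilinear form on $W$ by
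\[B_X(u,u')=\la\pi(\omega_X)u,u'\ra.\]
Its adjoint is $B_X^*(u,u')=\la\pi(\omega_X^{-1})u,u'\ra$. By \eqref{eq:bruhat},
\begin{equation}\label{eq:gram}
\la\pi(\exp xX)u,u'\ra=
\begin{cases}
x^s\,B_X(u,u')&x>0,\\
0&x=0,\\
|x|^{\bar s}\,B_X^*(u,u')&x<0.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:sl2}
Assume that $W$ is not finite along $X$. Then
\begin{enumerate}
\item $B_X\neq0$, and $s$ is real and positive;
\item if $s$ is an integer, then $B_X^*\neq(-1)^sB_X$;
\item $\operatorname{Re}\big(e^{\pm i\pi(s+1)/2}B_X(u,u)\big)\geq0$ for all $u\in W$ and both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B_X=0$, the span of $\pi(\exp\RR X)W$ is isotropic by \eqref{eq:gram}, and hence finite dimensional. So $B_X\neq0$, and continuity at $x=0$ gives $\operatorname{Re}s>0$. From $\omega_Xa(x)=a(x)^{-1}\omega_X$ we get $x^sB_X=x^{\bar s}B_X$, so $s$ is real. This proves (1).

If (2) failed, then \eqref{eq:gram} would be a polynomial in $x$. The form would then have finite rank on the span of $\pi(\exp\RR X)W$, contradicting (2.a).

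For (3), let $\beta=B_X(u,u)$ and $k(x)=\la\pi(\exp xX)u,u\ra$. The kernel $k(x-y)$ has at most $p$ negative squares. Approximating by Riemann sums, the same bound holds for the negative index of the form
\[h\longmapsto\iint k(x-y)\,h(x)\,\overline{h(y)}\,dx\,dy\]
on Schwartz functions. Away from $0$, the Fourier transform of the tempered distribution $k$ is the function
\[\hat k(\xi)=2\,\Gamma(s+1)\,|\xi|^{-s-1}\operatorname{Re}\big(e^{-i\pi(s+1)\operatorname{sign}(\xi)/2}\beta\big).\]
If it were negative on a half-line, the form would be negative definite on the infinite dimensional space of Schwartz functions whose Fourier transform has compact support in one of the open half-lines.
\end{proof}

\section{Proof of the classification}\label{sec:class}

Let $\pi$ be as in Theorem~\ref{thm:main}, lifted to the universal covering, and let $W$ be given by Proposition~\ref{prop:W}. By Proposition~\ref{prop:fin} and irreducibility, there are a simple root $\alpha$ and a unit $X\in\g_{-\alpha}$ such that $W$ is \emph{not} finite along $X$.

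\subsection{The real rank is one}
Let $\lambda=\log|\chi|$, viewed as a nonzero linear form on $\operatorname{Lie}(A)$. Suppose that $\beta$ is a simple root not proportional to $\lambda$. Choose $a\in\exp(\ker\beta)$ with $|\chi(a)|\neq1$. By \eqref{eq:iso}, the eigenspace of $\pi(a)$ which contains $W$ is finite dimensional. It is invariant under $\exp\g_{\pm\beta}$, since these elements commute with $a$. Hence $W$ is finite along $\g_{-\beta}$. Moreover $W$ consists of highest weight vectors in a finite dimensional $\mathfrak{sl}_2$-module, so $\lambda(H_\beta)\geq0$.

It follows that $\lambda=c\alpha$ for some $c$, and $c>0$ by Lemma~\ref{lem:sl2}(1). If the real rank were at least two, there would be a simple root $\beta$ with $\alpha(H_\beta)<0$, because $G$ is simple. Then $\lambda(H_\beta)<0$, a contradiction.

\subsection{The groups $\mathrm{Sp}(n,1)$ and $\mathrm F_4^{-20}$}
Suppose that $G$ is $\mathrm{Sp}(n,1)$ with $n\geq2$, or $\mathrm F_4^{-20}$. These simply connected groups are linear. Choose a nonzero $X'\in\g_{-2\alpha}$. The elements $X,X',\theta X,\theta X'$ generate a subalgebra isomorphic to $\mathfrak{su}(2,1)$ \cite[Chapter~IX, Theorem~3.1]{He}. By linearity it integrates to a homomorphism $\SU(2,1)\to G$. The image of a minimal parabolic subgroup is $M'AN'$, where $M'\subset M$ is a circle and $N'\subset N$.

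Decompose $W$ into eigenlines of $M'$. One of them, say $\CC v$, is not finite along $X$. By Lemma~\ref{lem:sl2}(1) and (2.e), the minimal parabolic subgroup acts on $v$ by a character $\psi_{\mu,\nu}$ with $\mu+\nu>0$. This character is defined on $\SU(2,1)$ itself, so $\mu-\nu\in\ZZ$.

The $\SU(2,1)$-orbit of $v$ spans an infinite dimensional space. By (2.a) its Gram kernel has infinite rank, and it has at most $p$ negative squares. Lemma~\ref{lem:uniq} and Proposition~\ref{prop:sign} show that $(\mu,\nu)$ is $(t,0)$ or $(0,t)$ with $t\notin\ZZ$. This contradicts $\mu-\nu\in\ZZ$, and proves Theorem~\ref{thm:main}(1).

\subsection{The boundary subspace is a line}
Now $G$ is one of the groups of \S~\ref{subsec:kernels}. Let $\sigma$ be the representation of $M$ on $W$.

\begin{prop}\label{prop:line}
The space $W$ is a line. If $\FF=\RR$, then $\sigma$ is trivial.
\end{prop}

\begin{proof}
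If $\FF=\CC$ and $n=1$, then $M=Z$ acts by scalars and there is nothing to prove. In the other cases $\g_{-\alpha}\cong\FF^{n-1}$, and $M$ is transitive on the sphere of units. As $W$ is $M$-invariant, it is not finite along any unit $X$.

The eigenvalues of $\ad H_\alpha$ are even, so $\omega_X^2$ is central. Conjugation by an element of $M$ which sends $X$ to $-X$ shows that $\omega_X^2=\omega_X^{-2}$. Hence $\pi(\omega_X^2)=\zeta\,\mathrm{Id}$ with $\zeta=\pm1$, and $B_X^*=\zeta B_X$.

Write $B_X(u,u')=(T_Xu,u')$, where $(\cdot,\cdot)$ is the invariant scalar product on $W$. The operator $T_X$ intertwines $\sigma$ with the unitary representation $m\mapsto\sigma(\omega_Xm\omega_X^{-1})$. By Schur's lemma, $T_X^*T_X=c^2\,\mathrm{Id}$ with $c>0$. The constant $c$ does not depend on $X$, because the operators $T_X$ are conjugate under $\sigma(M)$.

Suppose that $\zeta=-1$. Then $B_X(u,u)$ is purely imaginary, and nonzero for some $u$. Lemma~\ref{lem:sl2}(3) forces $\sin(\pi(s+1)/2)=0$. So $s$ is an odd integer, contradicting Lemma~\ref{lem:sl2}(2).

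Hence $\zeta=1$, and $T_X$ is self-adjoint with eigenvalues in $\{\pm c\}$. By Lemma~\ref{lem:sl2}(2), $s$ is not an even integer, so $\cos(\pi(s+1)/2)\neq0$. By Lemma~\ref{lem:sl2}(3), every eigenvalue of $T_X$ has the sign of this cosine. Thus $T_X$ is a nonzero scalar independent of $X$. For two units $X,X'$ we have $\omega_X^{-1}\omega_{X'}\in M$ and $T_{X'}=T_X\,\sigma(\omega_X^{-1}\omega_{X'})$. Therefore
\[\sigma(\omega_X^{-1}\omega_{X'})=\mathrm{Id}.\]

Decompose the standard representation as the orthogonal sum of $\FF^{n-1}$ and the plane spanned by the two isotropic eigenlines of $A$. On that plane $\omega_X$ acts in a way independent of $X$. On $\FF^{n-1}$ it acts as the reflection which is $-1$ on $\FF X$ and the identity on $X^\perp$. The products of two such reflections generate $\SO(n-1)$, respectively $\SU(n-1)$. So the Lie algebra of $\ker\sigma$ contains $\mathfrak{so}(n-1)$, respectively $\mathfrak{su}(n-1)$. By (2.e), $\sigma$ is trivial if $\FF=\RR$, and factors through an abelian group if $\FF=\CC$.
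\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $v$ span $W$. By Proposition~\ref{prop:line}, Lemma~\ref{lem:sl2}(1) and (2.e), the group $P$ acts on $v$ by a character $\psi_{\mu,\nu}$ with $\mu+\nu>0$. The orbit of $v$ has dense span, so its Gram kernel has infinite rank and $p$ negative squares. By Lemma~\ref{lem:uniq} and Proposition~\ref{prop:sign} we may take $(\mu,\nu)$ admissible.

The constant $c$ of Lemma~\ref{lem:uniq} then has sign $\epsilon$, because $-\epsilon\Phi$ has infinitely many negative squares. After rescaling $v$, the families $\pi(g)v$ and $\pi_{\mu,\nu}(g)f(z_0)$ have the same Gram kernel. By (2.b) they correspond under an isomorphism, which intertwines the two representations. Uniqueness is part of Theorem~\ref{thm:ex}.
\end{proof}

\section{Applications}

\subsection{Proof of Corollary~\ref{cor:red}}\label{subsec:red}
If $U$ is a closed invariant subspace, then $U\cap U^\perp$ is invariant and finite dimensional, hence zero. So $V=U\oplus U^\perp$ by (2.c).

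Let $U_0$ be the closure of the space of vectors with bounded orbit. It has index $0$ by Lemma~\ref{lem:bdd}, so the representation on it is unitary. Every nonzero closed invariant subspace of $U_0^\perp$ has index at least $1$, since otherwise its vectors would have bounded orbits. Indices add in orthogonal sums, so $U_0^\perp$ is an orthogonal sum of at most $p$ irreducible subspaces. They are infinite dimensional, and Theorem~\ref{thm:main} applies to each of them. \qed

\subsection{Proof of Theorem~\ref{thm:real}}\label{subsec:real}
The space of $\rho_t$ is the closed real span of $f(S)$. For $n=2$ we use that $1-\operatorname{Re}(z\bar w)=\frac12|1-z\bar w|^2$ on the circle. The formula $\rho_t(g)f(x)=j(g,x)^tf(gx)$ makes sense for all of $\Isom(\HH^n)$. The representation is irreducible, already on the identity component, because its complexification is.

Conversely, let $\rho$ be an irreducible representation of $\SO(n,1)^\circ$ or of $\Isom(\HH^n)$ into $\mathrm O(p,\infty)$. The restriction of its complexification to $\SO(n,1)^\circ$ has no nonzero finite dimensional invariant subspace. By Corollary~\ref{cor:red} it contains some $\pi_{\mu,\nu}$. If $n=2$, the center of the universal covering acts trivially, so $\mu-\nu\in2\ZZ$ and hence $\mu=\nu$.

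In all cases we obtain a nonzero vector on which the stabilizer of $z_0$ in $\SO(n,1)^\circ$ acts by the real character $j(\cdot,z_0)^t$, with $t>0$ not an integer. Taking its real or imaginary part gives a real vector $v$ with the same property.

For $\Isom(\HH^n)$, the space of these real vectors is preserved by a reflection fixing $z_0$ and $-z_0$, and we choose $v$ to be an eigenvector of this reflection. After replacing $\rho$ by $\rho\otimes\det$ if necessary, the whole stabilizer of $z_0$ acts on $v$ by $j(\cdot,z_0)^t$.

The orbit of $v$ has dense span. By Lemma~\ref{lem:uniq} its Gram kernel is a real multiple of the one which defines $\rho_t$. The multiple is positive because the index is finite. By (2.b), $\rho$ is isomorphic to $\rho_t$. \qed

\subsection{Proof of Corollary~\ref{cor:tol}}\label{subsec:tol}
We take for $V_-$ the sum of the negative summands in the construction of \S~\ref{subsec:constr}. A homogeneous line bundle over $G/K$ has only one invariant connection, since there are no invariant $1$-forms. Its curvature depends linearly on the differential of the character of $K$ which defines the bundle.

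Consider the one-parameter subgroup $k_x=\operatorname{diag}(e^{-ix/n},\dots,e^{-ix/n},e^{ix})$. It acts by $e^{ix}$ on the negative line of the standard representation. Hence $\det\big(\pi_{\mu,\nu}(k_x)|_{V_-}\big)=e^{i\tau x}$.

Now $J(k_x,z)=e^{i(\mu-\nu)x}$ and $k_xz=e^{-ix(n+1)/n}z$. So $k_x$ acts on $(\Hh^{k,l})^*$ with weight
\[\mu-\nu-\frac{n+1}{n}(k-l).\]
We sum these weights, with multiplicity, over the negative summands found in Proposition~\ref{prop:sign}. For $n\geq2$ this gives the stated formula. For $n=1$ the values of $m=k-l$ in \eqref{eq:neg} add up to zero, so $\tau=p(\mu-\nu)$. On the square minus its corners, $\mu-\nu$ takes exactly the values in $(-1,1)$. \qed

\appendix
\section{Index of Notation}
\begin{footnotesize}
\begin{tabular}{ll}
$V$, $p$ & Pontryagin space and its index\\
$S$, $z_0$ & unit sphere of $\FF^n$ and the point fixed by $P$\\
$\Phi_{\mu,\nu}$, $J_{\mu,\nu}$ & kernel on $S$ and the associated cocycle\\
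$\psi_{\mu,\nu}$ & the character $J_{\mu,\nu}(\cdot,z_0)$ of $P$\\
$\pi_{\mu,\nu}$, $\rho_t$ & complex and real model representations\\
$W$, $\chi$ & boundary subspace and its character of $A$\\
$\omega_X$, $B_X$ & Weyl element of a unit $X$ and the form $\la\pi(\omega_X)\cdot,\cdot\ra$ on $W$\\
$\tau$ & Toledo number
\end{tabular}
\end{footnotesize}

\end{document}
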